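\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\far}{\mathsf{far}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title[A short proof for longest convex chains]{A short proof of the variational formula for longest convex chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

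\begin{document}

\begin{abstract}
Draw $n$ independent points from a continuous density on a triangle. How many of them can be in convex position with two prescribed vertices? Bates and Sen proved that the answer is asymptotic to $cn^{1/3}$, where $c$ is proportional to the largest density-weighted affine length of a convex curve. We give a short proof. After a bounded number of points are set aside, any convex chain splits into chains in small triangles, each determined by four sample points. The upper bound thus reduces to a union bound over quadruples of samples. The same decomposition yields the three companion theorems of Bates and Sen, one of them under a weaker hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\cT=\{(x,y):0\le y\le x\le1\}$, and mark the vertices $(0,0)$ and $(1,1)$ of this triangle. In any triangle with two marked vertices $A,B$, a \emph{convex chain} is a finite subset $\cC$, containing neither $A$ nor $B$, such that every point of $\cC\cup\{A,B\}$ is a vertex of the convex hull of that set. Its \emph{length} is $\#\cC$. Subsets of convex chains are convex chains, and the notion is invariant under affine bijections.

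Ambrus and B\'ar\'any \cite{AB} showed that the longest convex chain among $n$ uniform points of $\cT$ has length asymptotic to $\alpha n^{1/3}$ for a constant $\alpha$. Starting from that result, Bates and Sen \cite{BS} obtained a variational formula for the growth constant under an arbitrary continuous density. This paper gives a simpler proof of their formula (Theorem~\ref{thm_main}) from the same starting point. With a little more work, it also recovers their results on limit curves and on samples that form a single chain (Theorems~\ref{thm_curves}--\ref{thm_prob}).

\subsection{Definitions and assumptions}

Let $\cS_n$ be a set of $n$ independent samples from a probability density $\fp$ on $\cT$, and let $\sL_n$ be the length of a longest convex chain contained in $\cS_n$. The sets $\cS_1,\cS_2,\dots$ may be coupled in any way. Discarding a null event, we take the samples in each $\cS_n$ to be distinct interior points of $\cT$. Throughout the paper,
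\begin{equation}\tag{H1}\label{H1}
\fp\text{ is continuous on }\cT,
\end{equation}
and $M=\max\fp$. The two results on limit curves also require
\begin{equation}\tag{H2}\label{H2}
\min\fp>0.
\end{equation}
Let $\cF$ be the set of continuous convex functions $f\colon[0,1]\to[0,1]$ with $f(0)=0$. These functions are nondecreasing, and their graphs lie in $\cT$. Put
\[
J(f)=\int_0^1\big[f''(x)\,\fp(x,f(x))\big]^{1/3}\dd x,
\qquad J_\star=\sup_{f\in\cF}J(f).
\]
We have $J_\star>0$, because the graphs of $x^\kappa$, $\kappa>1$, cover the interior of $\cT$. Finiteness of $J_\star$ follows from \eqref{tail} below.

\subsection{Main results}

The main theorem is \cite[Theorem~1.1]{BS}.

\begin{theorem}[Variational formula]\label{thm_main}
Assume \eqref{H1}, and let $\alpha\in(0,\infty)$ be the universal constant of Theorem~\ref{thm_AB}. Then
\[
\frac{\sL_n}{n^{1/3}}\longrightarrow\frac\alpha2J_\star
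\]
almost surely, and in $L^p$ for each $p\in[1,\infty)$.
\end{theorem}

The next three statements are \cite[Theorems~1.2--1.4]{BS}. The last was proved there under the additional hypothesis \eqref{H2}. For a convex chain $\cC$, set
\[
D(\cC)=\inf_{h\in\argmax J}\ \max_{(x,y)\in\cC}|h(x)-y|.
\]
This is an infimum of continuous functions of the points of $\cC$, so it is upper semicontinuous and hence measurable. Let $\sL_n^\far(\eps)$ be the greatest length of a convex chain $\cC\subseteq\cS_n$ with $D(\cC)\ge\eps$. Maxima over the empty set are $0$.

\begin{theorem}[Shape of nearly longest chains]\label{thm_curves}
Assume \eqref{H1} and \eqref{H2}. Each $\eps>0$ admits a $\delta>0$ for which
\[
\limsup_{n\to\infty}n^{-1/3}\log\P\big(\sL_n^\far(\eps)\ge\sL_n-\delta n^{1/3}\big)<0.
\]
Consequently, almost surely, every sequence of convex chains $\cC_n\subseteq\cS_n$ with $\#\cC_n\ge\sL_n-\delta n^{1/3}$ has $\limsup_nD(\cC_n)\le\eps$.
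\end{theorem}

\begin{theorem}[Shape of a full chain]\label{thm_cond}
Assume \eqref{H1} and \eqref{H2}. For each $\eps>0$,
\[
\limsup_{n\to\infty}\frac1n\log\P\big(D(\cS_n)\ge\eps\bigm|\sL_n=n\big)<0.
\]
\end{theorem}

\begin{theorem}[Probability of a full chain]\label{thm_prob}
Under \eqref{H1} alone,
\[
\lim_{n\to\infty}\frac1n\log\Big[\frac{(3n)!}{n!}\,\P(\sL_n=n)\Big]=\log\frac{27J_\star^3}{4}.
\]
\end{theorem}

\subsection{Related literature}

As in \cite{BS}, the constant $\alpha$ is supplied by the uniform case.

\begin{theorem}[Uniform samples, {\cite[Theorem~1.1]{AB}}]\label{thm_AB}
Let $\ell(k)$ be the expected length of a longest convex chain among $k$ independent uniform points of a marked triangle. Then $\ell(k)/k^{1/3}$ converges to a constant $\alpha\in(0,\infty)$.
\end{theorem}

By affine invariance, $\ell(k)$ does not depend on the triangle. The only other result quoted in the proof of Theorem~\ref{thm_main} is a general concentration inequality (Lemma~\ref{lem_BLM}), which takes the place of Talagrand's inequality in \cite{AB,BS}. Theorems~\ref{thm_cond} and~\ref{thm_prob} use B\'ar\'any's exact formula \eqref{barany}. No result of \cite{BS} is assumed.

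Several ideas below are borrowed. The analogous formula for monotone chains is due to Deuschel and Zeitouni \cite{DZ}. The extremal property of parabolas in Lemma~\ref{lem_parabola} is classical \cite{Bl}. Enclosing arcs of a convex polygon in triangles, and adding the cube roots of their areas, is a standard technique for uniform and lattice points \cite{B95,B99,BP,AB}. Our lower bound follows the concatenation scheme of \cite{AB,BS}, and piecewise parabolic comparison functions already appear in \cite[Section~5]{BS}. Union bounds over regions defined by a few sample points are familiar in computational geometry \cite{Cl}. The contribution here is to apply this last device to the tangency triangles of the chain itself.

\subsection{Idea behind the proof}

In a small triangle $\triangle$ of area $|\triangle|$, the density is nearly constant, so the longest chain has about $\alpha(n\fp|\triangle|)^{1/3}$ points. For triangles placed along a convex curve, twice the sum of the numbers $(\fp|\triangle|)^{1/3}$ can be compared with $J$. Joining chains from such triangles gives the lower bound.

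For the upper bound, the triangles must follow a chain that depends on the sample. Bates and Sen deal with this by constructing a deterministic family of curves, with about $n^{1/157}$ pieces each, through rounding of positions and slopes. They must treat chains near the corner $(1,0)$ separately, check that the rounded triangles still contain the chain, and restore the convexity lost in rounding. A further coupling removes \eqref{H2}.

We keep the random triangles. Cut the chain into a fixed number $m$ of short arcs, and enclose each arc in the triangle formed by its chord and the lines through its first and last edges (Figure~\ref{fig}). This triangle is determined by four samples, which are independent of the other $n-4$. The estimate for a fixed triangle fails with probability at most $e^{-cn^{1/3}}$, so we can afford a union bound over all quadruples. Since nothing has been rounded, the parabolas inscribed in the triangles are pieces of one convex function $g$, and $J(g)\le J_\star$ finishes the proof.

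All errors in this argument are additive, so zeros of $\fp$ need no special treatment. The lower bound applies directly to nonsmooth curves. As a result, Theorem~\ref{thm_main} needs no smooth approximation, no semicontinuity of $J$, and no information about maximizers.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\filldraw[fill=blue!7,draw=blue!60] (0,0)--(4.474,0.447)--(6,3.5)--cycle;
\draw[red,dashed,thick] (0,0)..controls(2.982,0.298) and (4.982,1.465)..(6,3.5);
\draw (0,0)--(1.5,0.15)--(3,0.4)--(4,0.7)--(4.7,1.2)--(5.5,2.5)--(6,3.5);
\foreach \x/\y in {0/0,1.5/0.15,5.5/2.5,6/3.5} \fill (\x,\y) circle (2pt);
\foreach \x/\y in {3/0.4,4/0.7,4.7/1.2} \filldraw[fill=white] (\x,\y) circle (2pt);
\node[below] at (0,0) {$Q_1$};
\node[below] at (1.5,0.1) {$Q_2$};
\node[right] at (5.55,2.5) {$Q_{r-1}$};
\node[right] at (6.05,3.5) {$Q_r$};
\end{tikzpicture}
\caption{One arc of a convex chain. The four solid points determine the triangle, in which the hollow points form a convex chain. The inscribed parabola is dashed.}
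\label{fig}
\end{figure}

\subsection{Notation}

For a convex function $f$, we write $f'$ for the right derivative, $f'(x-)$ for the left derivative at $x$, and $f''$ for the almost everywhere derivative of $f'$. Recall that $\int_a^b\phi'\le\phi(b-)-\phi(a)$ for nondecreasing $\phi$. The norm $\|\cdot\|$ is the supremum norm on $[0,1]$.

Suppose a marked triangle lies below the line $AB$, and $\cC$ is a convex chain in it whose first coordinates lie strictly between those of $A$ and $B$. The lower boundary of the convex hull of $\cC\cup\{A,B\}$ is then the graph of a piecewise linear convex function $f_\cC$, whose corners are exactly the points of $\cC$. For a chain in the interior of $\cT$, we have $f_\cC\in\cF$.

Events $E_n$ hold \emph{with overwhelming probability} if $\P(E_n^c)\le e^{-cn^{1/3}}$ for some $c>0$ and all large $n$. This property is preserved by finite intersections.

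\subsection{Organization of the paper}

Section~\ref{sec_var} compares $J$ with sums over triangles, and Section~\ref{sec_inputs} estimates the longest chain in one triangle. Sections~\ref{sec_lower} and~\ref{sec_upper} contain the lower and upper bounds. The proof of Theorem~\ref{thm_main} ends in Section~\ref{sec_main}. Everything after that serves only the three companion theorems.

\section{Analysis of the variational formula}\label{sec_var}

This section is deterministic. Its outcome is Proposition~\ref{prop_sums}, which expresses $J_\star$ in terms of triangles.

\subsection{Tangency triangles}

Let $f\in\cF$ and $0\le a<b<1$, and suppose $f$ is not affine on $[a,b]$. Put $A=(a,f(a))$ and $B=(b,f(b))$. The slope of $AB$ lies strictly between $f'(a)\ge0$ and $f'(b-)<\infty$. Hence the line through $A$ of slope $f'(a)$ meets the line through $B$ of slope $f'(b-)$ at a point $C$ with first coordinate in $(a,b)$. The \emph{tangency triangle} $\Tri_f(a,b)$ is $ABC$, with $A$ and $B$ marked. It contains the graph of $f$ over $[a,b]$, and
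\begin{equation}\label{box}
\Tri_f(a,b)\subseteq\cT\cap\big([a,b]\times[f(a),f(b)]\big).
\end{equation}
In particular, its diameter is at most the increment of $x+f(x)$ over $[a,b]$.

If $g$ is convex on $[a,b]$ and its graph lies in $\Tri_f(a,b)$, then $g$ is continuous, agrees with $f$ at $a$ and $b$, and has all its slopes in $[f'(a),f'(b-)]$. Replacing $f$ by $g$ on $[a,b]$ therefore gives another element of $\cF$. We call this \emph{splicing}. It can be done simultaneously on finitely many intervals with disjoint interiors.

\begin{lemma}[Parabolas are extremal]\label{lem_parabola}
Let $\triangle=\Tri_f(a,b)$. Then
\[
\int_a^bf''(x)^{1/3}\dd x\le2|\triangle|^{1/3}.
\]
Moreover, some convex $g$ on $[a,b]$, with graph in $\triangle$, has $\int_a^bg''(x)^{1/3}\dd x=2|\triangle|^{1/3}$.
\end{lemma}

\begin{proof}
Let $U=C-A$ and $V=B-C$, so that $\det(U,V)=2|\triangle|$. As $\lambda$ runs over $[0,1]$, the slope of $(1-\lambda)U+\lambda V$ increases from $f'(a)$ to $f'(b-)$, with positive derivative. For $x\in[a,b)$ we can thus write
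\begin{equation}\label{tangent}
(1,f'(x))=w(x)\big[(1-\lambda(x))U+\lambda(x)V\big],
\end{equation}
where $w(x)>0$ and $\lambda(x)\in[0,1]$ are smooth functions of $f'(x)$, and $\lambda$ is nondecreasing. The left side integrates over $[a,b]$ to $B-A=U+V$. So $\int w(1-\lambda)=\int w\lambda=1$, and $\int w=2$. Taking the determinant of \eqref{tangent} with its derivative gives
\begin{equation}\label{second}
f''=2|\triangle|\,w^2\lambda'\quad\text{almost everywhere on }[a,b].
\end{equation}
By H\"older's inequality, $\int(w^2\lambda')^{1/3}\le(\int w)^{2/3}(\int\lambda')^{1/3}\le4^{1/3}$. This proves the first claim.

The parabolic arc $A+(2\tau-\tau^2)U+\tau^2V$, $0\le\tau\le1$, runs from $A$ to $B$ with velocity $2[(1-\tau)U+\tau V]$. It is therefore the graph of a smooth convex function $g$ with tangency triangle $\triangle$. For $g$, equations \eqref{tangent} and \eqref{second} hold with $\lambda=\tau$ and $w=2\lambda'$. Thus $\int(w^2\lambda')^{1/3}=4^{1/3}\int\lambda'=4^{1/3}$, which is the second claim.
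\end{proof}

Using \eqref{box} and letting $b\uparrow1$, we obtain
\begin{equation}\label{tail}
\int_a^1f''(x)^{1/3}\dd x\le2\big[(1-a)(f(1)-f(a))\big]^{1/3}\le2
\qquad\text{for }f\in\cF,\ a\in[0,1).
\end{equation}
(If $f$ is affine on $[a,1]$, the integral is zero.)

\subsection{Sums over triangles}

For a triangle $\triangle\subseteq\cT$, define
\[
v_-(\triangle)=\big(|\triangle|\min_\triangle\fp\big)^{1/3},
\qquad
v_+(\triangle)=\big(|\triangle|\max_\triangle\fp\big)^{1/3}.
\]
An \emph{$m$-system} of $f\in\cF$ is a family of at most $m$ triangles $\triangle_j=\Tri_f(a_j,b_j)$, each of diameter at most $2/m$, with the intervals $(a_j,b_j)$ disjoint and ordered from left to right. Let $\omega_m$ be the largest difference between the values of $\fp^{1/3}$ at two points of $\cT$ within distance $2/m$. By \eqref{H1}, $\omega_m\to0$.

\begin{proposition}[Triangle sums and $J$]\label{prop_sums}
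\leavevmode
\begin{enumerate}
\item[(a)] For every $m$-system $(\triangle_j)$ of $f\in\cF$, there is $g\in\cF$ with $\|g-f\|\le2/m$ and
\[
\sum_jv_+(\triangle_j)\le\tfrac12J(g)+\omega_m.
\]
\item[(b)] For every $\eps>0$ and all large $m$, some $f\in\cF$ has an $m$-system with
\[
\sum_jv_-(\triangle_j)\ge\tfrac12J_\star-\eps.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Obtain $g$ by splicing the parabolas of Lemma~\ref{lem_parabola} into $f$. Over $[a_j,b_j]$ the graphs of $f$ and $g$ both lie in $\triangle_j$. Hence $\|g-f\|\le2/m$, and
\[
2v_+(\triangle_j)=\max_{\triangle_j}\fp^{1/3}\int_{a_j}^{b_j}g''(x)^{1/3}\dd x
\le\int_{a_j}^{b_j}g''(x)^{1/3}\big[\fp(x,g(x))^{1/3}+\omega_m\big]\dd x.
\]
Sum over $j$ and apply \eqref{tail} to $g$.

(b) Choose $f\in\cF$ and $t<1$ with $\int_0^t[f''(x)\fp(x,f(x))]^{1/3}\dd x\ge J_\star-\eps$. Cut $[0,t]$ into $m$ intervals over each of which $x+f(x)$ increases by at most $2/m$. Discard those on which $f$ is affine, as they contribute nothing to the integral. The others define an $m$-system, and Lemma~\ref{lem_parabola} gives
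\[
2v_-(\triangle_j)\ge\min_{\triangle_j}\fp^{1/3}\int_{a_j}^{b_j}f''(x)^{1/3}\dd x
\ge\int_{a_j}^{b_j}f''(x)^{1/3}\big[\fp(x,f(x))^{1/3}-\omega_m\big]\dd x.
\]
By \eqref{tail}, the sum over $j$ is at least $J_\star-\eps-2\omega_m$, which exceeds $J_\star-2\eps$ for large $m$.
\end{proof}

\section{Two-sided inputs}\label{sec_inputs}

Both bounds rest on one estimate for a fixed triangle. For a marked triangle $\triangle\subseteq\cT$, let $\sL_n(\triangle)$ be the greatest length of a convex chain of $\triangle$ contained in $\cS_n$. Call $\triangle$ \emph{small} if $\triangle\subseteq\cT$ and $0<|\triangle|\le1/M$. The triangles of an $m$-system have area at most $2/m^2$, so they are small once $m^2\ge2M$.

\begin{proposition}[One small triangle]\label{prop_one}
For every $\eps>0$ there exist $c>0$ and $n_0$ such that, for all $n\ge n_0$ and all small marked triangles $\triangle$,
\[
\P\Big(\alpha v_-(\triangle)-\eps\le\frac{\sL_n(\triangle)}{n^{1/3}}\le\alpha v_+(\triangle)+\eps\Big)\ge1-e^{-cn^{1/3}}.
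\]
\end{proposition}

We use the following inequality of Boucheron, Lugosi and Massart.

\begin{lemma}[Self-bounding functions, {\cite{BLM00}, \cite[Theorem~6.12]{BLM13}}]\label{lem_BLM}
Let $Z\ge0$ be a measurable function of $n$ independent random variables. For each $i$, let $Z_i$ be a measurable function of all these variables except the $i$th. If $0\le Z-Z_i\le1$ for all $i$ and $\sum_i(Z-Z_i)\le Z$, then
\[
\P(|Z-\E Z|\ge t)\le2\exp\Big(-\frac{t^2}{2\E Z+2t/3}\Big)\qquad\text{for all }t>0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_one}]
We first locate the mean. Theorem~\ref{thm_AB} implies that $\max_{0\le k\le n}|\ell(k)-\alpha k^{1/3}|=o(n^{1/3})$. If $N\sim\mathrm{Binomial}(n,q)$, then
\[
\E\big|N^{1/3}-(nq)^{1/3}\big|\le\E|N-nq|^{1/3}\le(\operatorname{Var}N)^{1/6}\le n^{1/6}.
\]
Therefore
\begin{equation}\label{binomial}
\E\ell(N)=\alpha(nq)^{1/3}+o(n^{1/3}),\quad\text{uniformly in }q\in[0,1].
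\end{equation}
Place $n$ independent uniform points in the prism $\triangle\times[0,1/|\triangle|]$, which has volume one and height at least $M$. The points below the graph of $\fp$ project to a set distributed as $\cS_n\cap\triangle$. The points below a constant height $h$ project to a $\mathrm{Binomial}(n,h|\triangle|)$ number of independent uniform points of $\triangle$. The first set is sandwiched between the sets for $h=\min_\triangle\fp$ and $h=\max_\triangle\fp$. So \eqref{binomial} gives, for all $n$ beyond a threshold independent of $\triangle$,
\begin{equation}\label{mean}
\alpha v_-(\triangle)-\eps/2\le n^{-1/3}\,\E\sL_n(\triangle)\le\alpha v_+(\triangle)+\eps/2\le\alpha+\eps/2.
\end{equation}

Now let $Z=\sL_n(\triangle)$, and let $Z_i$ be the same quantity with the $i$th sample deleted. Then $Z-Z_i\in\{0,1\}$. If we fix one longest chain, then $Z-Z_i=0$ unless the $i$th sample is among its $Z$ points. Hence Lemma~\ref{lem_BLM} applies. Taking $t=\eps n^{1/3}/2$ and using \eqref{mean} completes the proof.
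\end{proof}

\section{Lower bound}\label{sec_lower}

Here we build a long chain from a deterministic system of triangles.

\begin{proposition}[Lower bound]\label{prop_lower}
For every $\eps>0$, with overwhelming probability $\sL_n\ge(\frac\alpha2J_\star-\eps)n^{1/3}$.
\end{proposition}

\begin{lemma}[Joining chains]\label{lem_join}
Let $(\triangle_j)$ be an $m$-system of $f\in\cF$, and let $\cC_j$ be a convex chain of $\triangle_j$ for each $j$. Then the $\cC_j$ are disjoint, and their union is a convex chain of $\cT$.
\end{lemma}

\begin{proof}
The sets $\cC_j$ lie over the disjoint intervals $(a_j,b_j)$. Splice the functions $f_{\cC_j}$ into $f$. The result $h\in\cF$ has a corner at each point of $\bigcup_j\cC_j$. These points, along with $(0,0)$ and $(1,1)$, are extreme points of the convex set $\{(x,y)\in\cT:y\ge h(x)\}$. Hence they are all vertices of their own convex hull.
\end{proof}

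\begin{proof}[Proof of Proposition~\ref{prop_lower}]
By Proposition~\ref{prop_sums}(b), we can fix an $m$-system with $m^2\ge2M$ and $\alpha\sum_jv_-(\triangle_j)\ge\frac\alpha2J_\star-\eps/2$. Lemma~\ref{lem_join} gives $\sL_n\ge\sum_j\sL_n(\triangle_j)$. Apply Proposition~\ref{prop_one} to each $\triangle_j$, with tolerance $\eps/(2m)$.
\end{proof}

\section{Upper bound}\label{sec_upper}

We now attach a system of triangles to every chain, and bound the length of the chain in terms of that system.

\subsection{The triangles of a chain}\label{sec_cut}

Fix $m$, and let $\cC$ be a convex chain in the interior of $\cT$. Divide $\cC$ among the strips
\[
\big\{2(j-1)/m\le x+y<2j/m\big\},\qquad j=1,\dots,m.
\]
Since $x+y$ increases along $\cC$, the points $Q_1,\dots,Q_r$ in strip $j$, listed from left to right, are consecutive in $\cC$. If $r\ge5$, let $\triangle_j$ be the tangency triangle of $f_\cC$ between $Q_1$ and $Q_r$, and call $Q_3,\dots,Q_{r-2}$ the \emph{inner points} of the strip. If $r\le4$, the strip has no triangle and no inner points. Points of $\cC$ that are not inner are \emph{anchors}. The construction has three properties.
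\begin{enumerate}
\item[(i)] There are at most $4m$ anchors.
\item[(ii)] Each $\triangle_j$ is determined by four anchors. Its sides lie on the lines $Q_1Q_2$, $Q_{r-1}Q_r$ and $Q_1Q_r$, and its marked vertices are $Q_1,Q_r$.
\item[(iii)] The inner points of strip $j$ form a convex chain of $\triangle_j$. Indeed, they lie on the graph of $f_\cC$, hence in $\triangle_j$, and $Q_1,\dots,Q_r$ are in convex position.
\end{enumerate}
By \eqref{box}, the triangles form an $m$-system of $f_\cC$. Writing $V_m(\cC)=\sum_jv_+(\triangle_j)$, we get from Proposition~\ref{prop_sums}(a) that
\begin{equation}\label{Vbound}
V_m(\cC)\le\tfrac12J_\star+\omega_m.
\end{equation}

\subsection{A union bound over quadruples}

\begin{proposition}[Upper bound]\label{prop_upper}
Fix $\eps>0$ and $m$ with $m^2\ge2M$. With overwhelming probability, every convex chain $\cC\subseteq\cS_n$ satisfies
\[
\#\cC\le\big(\alpha V_m(\cC)+\eps\big)n^{1/3}.
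\]
\end{proposition}

\begin{proof}
Denote the samples by $P_1,\dots,P_n$. Call an ordered quadruple $(i_1,i_2,i_3,i_4)$ of distinct indices \emph{bad} if both of the following hold:
\begin{itemize}
\item the lines $P_{i_1}P_{i_2}$, $P_{i_3}P_{i_4}$ and $P_{i_1}P_{i_4}$ bound a small triangle $\triangle$, in which we mark $P_{i_1}$ and $P_{i_4}$;
\item the other $n-4$ samples contain a convex chain of $\triangle$ with more than $\big(\alpha v_+(\triangle)+\frac{\eps}{2m}\big)n^{1/3}$ points.
\end{itemize}
Given the four indexed samples, $\triangle$ is fixed, and the other samples are independent with density $\fp$. The constants in Proposition~\ref{prop_one} do not depend on $\triangle$. So for large $n$, the probability that some quadruple is bad is at most $n^4e^{-c(n-4)^{1/3}}$. With overwhelming probability, then, there is no bad quadruple. On this event, (i)--(iii) show that every convex chain $\cC\subseteq\cS_n$ satisfies
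\[
\#\cC\le4m+\sum_j\Big(\alpha v_+(\triangle_j)+\frac{\eps}{2m}\Big)n^{1/3}
\le4m+\Big(\alpha V_m(\cC)+\frac\eps2\Big)n^{1/3}.
\]
Finally, $4m\le\eps n^{1/3}/2$ for large $n$.
\end{proof}

\section{Proofs of theorems}

\subsection{The variational formula}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $R_n=|n^{-1/3}\sL_n-\frac\alpha2J_\star|$. Given $\eps>0$, choose $m$ with $m^2\ge2M$ and $\alpha\omega_m\le\eps$. Propositions~\ref{prop_lower} and~\ref{prop_upper}, together with \eqref{Vbound}, give $c>0$ such that
\[
\P(R_n>2\eps)\le e^{-cn^{1/3}}\quad\text{for all large }n.
\]
These probabilities are summable and $\eps$ is arbitrary, so $R_n\to0$ almost surely under any coupling. Since $\sL_n\le n$, we also have $\E R_n^p\le(2\eps)^p+(n+\alpha J_\star)^pe^{-cn^{1/3}}$ for large $n$. Hence $R_n\to0$ in $L^p$.
\end{proof}

\subsection{Limit curves}

To locate long chains, we need one fact about the variational problem. Its content appears in \cite[Sections~2.4--2.5]{BS}, which is also the source of the perturbation in Step~2 below. Step~1 is a short proof of upper semicontinuity for weighted affine length; see \cite{Lu,BL} for general results of that kind.

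\begin{lemma}[Maximizing sequences]\label{lem_max}
Assume \eqref{H1} and \eqref{H2}. If $f_k\in\cF$ and $J(f_k)\to J_\star$, then a subsequence converges uniformly on $[0,1]$ to a maximizer of $J$.
\end{lemma}

\begin{proof}
Convexity gives $0\le f_k'(x)\le1/(1-x)$. By Arzel\`a--Ascoli, we may assume that $f_k\to f$ locally uniformly on $[0,1)$. Setting $f(1)=f(1-)$, we have $f\in\cF$. Convexity also gives $f_k'\to f'$ at each point of $(0,1)$ where $f$ is differentiable.

\emph{Step 1: $f$ is a maximizer.} Fix $t\in(0,1)$. The functions $u_k=(f_k'')^{1/3}$ satisfy $\int_0^tu_k^3\le1/(1-t)$, so along a subsequence they converge weakly in $L^3[0,t]$ to some $u\ge0$. If $a<b$ are differentiability points of $f$ in $(0,t)$, weak lower semicontinuity of the norm gives
\[
\int_a^bu^3\le\liminf_k\int_a^bf_k''\le f'(b)-f'(a).
\]
By Lebesgue differentiation, $u^3\le f''$ almost everywhere on $[0,t]$. The weights $\fp(x,f_k(x))^{1/3}$ converge uniformly on $[0,t]$, so along the subsequence
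\[
\int_0^tu_k(x)\fp(x,f_k(x))^{1/3}\dd x\longrightarrow\int_0^tu(x)\fp(x,f(x))^{1/3}\dd x\le J(f).
\]
Bounding the integrals over $[t,1]$ by \eqref{tail}, we get $J_\star\le J(f)+2[M(1-t)]^{1/3}$. Now let $t\uparrow1$.

\emph{Step 2: $f(1)=1$.} Suppose $\eta=1-f(1)>0$. For $r\in(0,1)$, the function $g_r(x)=f(x)+\eta r^{-2}(x-1+r)_+^2$ belongs to $\cF$. It equals $f$ on $[0,1-r]$, and $g_r''\ge2\eta r^{-2}$ almost everywhere on $[1-r,1]$. By \eqref{tail},
\[
J(g_r)-J(f)\ge r^{1/3}\Big[(2\eta\min\fp)^{1/3}-2M^{1/3}\big(f(1)-f(1-r)\big)^{1/3}\Big].
\]
By \eqref{H2}, this is positive for small $r$, contradicting Step~1.

\emph{Step 3: uniform convergence.} Given $\eps>0$, choose $t<1$ with $f(t)>1-\eps$. For large $k$, both $f$ and $f_k$ map $[t,1]$ into $(1-\eps,1]$. On $[0,t]$ the convergence is already uniform.
\end{proof}

\begin{corollary}[Deficit for distant chains]\label{cor_gap}
Assume \eqref{H1} and \eqref{H2}. For every $\eps>0$ there exist $\theta\in(0,J_\star/2)$ and $m$ with $m^2\ge2M$ such that each convex chain $\cC$ in the interior of $\cT$ with $D(\cC)\ge\eps$ has $V_m(\cC)\le\frac12J_\star-\theta$.
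\end{corollary}

\begin{proof}
By Lemma~\ref{lem_max}, there is $\theta\in(0,J_\star/2)$ such that every $g\in\cF$ with $J(g)\ge J_\star-4\theta$ satisfies $\|g-h\|<\eps/2$ for some maximizer $h$. Choose $m$ with $m^2\ge2M$, $\omega_m\le\theta$ and $2/m\le\eps/2$. If $V_m(\cC)>\frac12J_\star-\theta$, then Proposition~\ref{prop_sums}(a) produces such a $g$ with $\|g-f_\cC\|\le\eps/2$. Hence $D(\cC)\le\|f_\cC-h\|<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_curves}]
Take $\theta$ and $m$ from Corollary~\ref{cor_gap}, and let $\delta=\alpha\theta/4$. Apply Propositions~\ref{prop_upper} and~\ref{prop_lower} with tolerance $\delta$. With overwhelming probability,
\[
\sL_n^\far(\eps)\le\Big(\frac\alpha2J_\star-3\delta\Big)n^{1/3}\le\sL_n-2\delta n^{1/3}.
\]
This proves the first assertion, and the second follows by Borel--Cantelli.
\end{proof}

\subsection{Full chains}

By \cite[(5.3)]{B99} or \cite[Theorem~1]{BRSZ}, $k$ independent uniform points of a marked triangle form a convex chain with probability
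\begin{equation}\label{barany}
\frac{2^k}{k!\,(k+1)!}.
\end{equation}
For a marked triangle $\triangle\subseteq\cT$, let $W_k(\triangle)$ be the probability that $k$ independent samples from $\fp$ lie in $\triangle$, form a convex chain of $\triangle$, and are labeled from left to right. By \eqref{barany}, the corresponding subset of $\triangle^k$ has volume $(2|\triangle|)^k/((k+1)\,k!^3)$. Therefore
\begin{equation}\label{W}
\frac{2^k}{k+1}\Big(\frac{v_-(\triangle)^k}{k!}\Big)^3\le W_k(\triangle)\le2^k\Big(\frac{v_+(\triangle)^k}{k!}\Big)^3\qquad\text{for }k\ge0,
\end{equation}
with $0^0=1$. We combine these bounds with the multinomial theorem,
\begin{equation}\label{multi}
\sum_{(k_j):\,\sum_jk_j=k}\ \prod_j\frac{v_j^{k_j}}{k_j!}=\frac{(\sum_jv_j)^k}{k!}.
\end{equation}

\begin{lemma}[Exponential rates]\label{lem_rates}
Under \eqref{H1}, for every $m\ge1$ and $K>0$,
\begin{align}
\liminf_{n\to\infty}\big[n!^2\,\P(\sL_n=n)\big]^{1/n}&\ge J_\star^3/4,\label{rate_low}\\
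\limsup_{n\to\infty}\big[n!^2\,\P\big(\sL_n=n,\ V_m(\cS_n)\le K\big)\big]^{1/n}&\le2K^3.\label{rate_up}
\end{align}
\end{lemma}

\begin{proof}
Consider any nonempty $m$-system $(\triangle_j)$, and put $s=\sum_jv_-(\triangle_j)$. Lemma~\ref{lem_join} gives $\P(\sL_n=n)=n!\,W_n(\cT)\ge n!\prod_jW_{k_j}(\triangle_j)$ whenever $\sum_jk_j=n$. Choose $(k_j)$ to index the largest term of \eqref{multi} for $k=n$ and $v_j=v_-(\triangle_j)$. There are at most $(n+1)^m$ terms, so \eqref{W} yields
\[
n!^2\,\P(\sL_n=n)\ge(n+1)^{-4m}(2s^3)^n.
\]
Take $n$th roots, let $n\to\infty$, and then optimize over $m$ and the system using Proposition~\ref{prop_sums}(b). This proves \eqref{rate_low}.

The probability in \eqref{rate_up} is $n!$ times the probability that the same event occurs and the samples are labeled from left to right. Split the latter event according to the numbers of samples in the $m$ strips of Section~\ref{sec_cut}. There are at most $(n+1)^m$ cases. Each case specifies which labels belong to anchors, and which $k_j$ labels belong to the inner points of strip $j$. By (i), $k=\sum_jk_j$ lies in $[n-4m,n]$.

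Fix a case, and condition on the samples with anchor labels. If the event can still occur, then by (ii) these samples determine the triangles $\triangle_j$, and $\sum_jv_+(\triangle_j)\le K$. By (iii), \eqref{W} and \eqref{multi}, the conditional probability is at most
\[
\prod_jW_{k_j}(\triangle_j)\le2^k\Big(\frac{K^k}{k!}\Big)^3\le C_{m,K}\,n^{12m}\,\frac{(2K^3)^n}{n!^3},
\]
where $C_{m,K}$ depends only on $m$ and $K$. Summing over the cases proves \eqref{rate_up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_prob}]
By \eqref{Vbound}, the constraint in \eqref{rate_up} holds automatically for $K=\frac12J_\star+\omega_m$. Letting $m\to\infty$ and using \eqref{rate_low}, we find that $[n!^2\,\P(\sL_n=n)]^{1/n}\to J_\star^3/4$. The theorem follows because $[(3n)!/n!^3]^{1/n}\to27$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cond}]
Take $\theta$ and $m$ from Corollary~\ref{cor_gap}. Bound $\P(\sL_n=n,\ D(\cS_n)\ge\eps)$ by \eqref{rate_up} with $K=\frac12J_\star-\theta$, and bound $\P(\sL_n=n)$ by \eqref{rate_low}. The limit superior in the theorem is then at most $3\log(1-2\theta/J_\star)<0$.
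\end{proof}

\end{document}
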